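\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:special}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Hy}{\mathcal H}

\begin{document}

\title{Triangle inequalities in affine $\Lambda$-buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich, Leeb and Millson described the vector-valued side lengths of polygons in thick Euclidean buildings by linear inequalities that depend only on the Weyl group. We solve the same problem for thick affine $\Lambda$-buildings, with no restriction on the rank of $\Lambda$, and show that the same inequalities are necessary and sufficient. We also prove that their saturation theorem for polygons with special vertices holds over every value group, with the same constant. As an application we obtain a criterion for a product of double cosets in a split semisimple group over a Henselian valued field to contain the identity. The proofs use retractions and a uniform bound on the number of times a retraction breaks a segment. They require neither completeness nor a group of automorphisms.
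\end{abstract}

\maketitle

\section{Introduction}

Horn's problem asks for the possible spectra of three Hermitian matrices with sum zero. The answer is a finite system of linear inequalities. The same system governs the invariant factors of a product of matrices over a discrete valuation ring; see \cite{Fulton}.

Kapovich, Leeb and Millson \cite{KLM1,KLM2,KLM3} gave a geometric explanation that works in all types. In a symmetric space or a Euclidean building, a pair of points has a distance $\sigma(x,y)$ with values in the fundamental Weyl chamber $C$. They proved that the side lengths of $n$-gons form a polyhedral cone in $C^n$ which depends only on the spherical Weyl group $W$. Its defining inequalities are the \emph{stability inequalities}. For dihedral groups these were determined by Berenstein and Kapovich \cite{BK}.

For the building of a $p$-adic group, polygons with special vertices describe products of double cosets. Here the inequalities and a congruence are sufficient only after the side lengths have been multiplied by a constant $k$ depending on the root system \cite{KLM3}.

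\subsection*{Generalized affine buildings}
Valuations of higher rank lead to Bennett's affine $\Lambda$-buildings \cite{Bennett}, whose distances lie in an ordered abelian group $\Lambda$. They have been constructed for quasi-split groups over Henselian fields \cite{HIL} and for semisimple groups over real closed fields \cite{App}. Kostant's convexity theorem for them is due to Hitzelberger \cite{Hit}. The invariant factors of matrix products have been studied over rings other than discrete valuation rings in \cite{CQ}. To our knowledge, the side lengths of polygons in general $\Lambda$-buildings have not been determined.

The real theory obtains polygons from fixed points of a non-expanding self-map of a complete CAT(0) space \cite{KLM2,Balser}. No such argument is available over $\Lambda$. One can pass from a $\Lambda$-building to real quotients \cite{SS}, but this forgets infinitesimal distances, and so does not decide whether a polygon closes up exactly.

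\subsection*{Side lengths}
An \emph{$n$-gon with side lengths} $\lambda_1,\dots,\lambda_n\in C$ is a sequence of points $x_0,\dots,x_n=x_0$ with $\sigma(x_{i-1},x_i)=\lambda_i$. The stability inequalities are linear and homogeneous, so they make sense over $\Lambda$.

\begin{thmA}
A thick affine $\Lambda$-building contains an $n$-gon with side lengths $\lambda_1,\dots,\lambda_n$ if and only if these satisfy the stability inequalities of its spherical Weyl group.
\end{thmA}

Now let the root system be crystallographic, with coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. Let $k$ be the least common multiple of the coefficients of the highest roots of its components. Let $\Gamma$ be any subgroup of $\Lambda$.

\begin{thmB}
Let $X$ be a thick affine $\Lambda$-building with translation group $Q^\vee\otimes\Gamma$. Suppose that $\lambda_1,\dots,\lambda_n\in C\cap(P^\vee\otimes\Gamma)$ satisfy the stability inequalities and that $\sum\lambda_i\in Q^\vee\otimes\Gamma$. Then every special vertex of $X$ is the initial vertex of an $n$-gon with side lengths $k\lambda_1,\dots,k\lambda_n$.
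\end{thmB}

For $\Gamma=\Z$ this is the saturation theorem of \cite{KLM3}. In terms of groups it gives a criterion for $1\in Kt_{\lambda_1}K\cdots Kt_{\lambda_n}K$, which is exact whenever $k\Gamma=\Gamma$; see Corollary~\ref{cor:groups}.

\subsection*{Outline of proof}
We retract a polygon onto an apartment from a germ at its initial vertex, and characterize the folded polygons that arise. Over $\R$ this is the method of Gaussent and Littelmann \cite{GL} and of Kapovich and Millson \cite{KM}.

Over $\Lambda$ two changes are needed. A side need not lie on a line, so we travel along the fundamental directions one at a time and carry a germ of a Weyl chamber with us. Moreover, an interval of $\Lambda$ is in general neither compact nor connected. We use instead a covering lemma of Hitzelberger \cite{Hit}, which shows that each straight piece breaks into at most $|W|$ parts.

Because of this bound, the existence of a folded polygon is a statement about finitely many linear systems. Such statements pass from $\R$ to $\Lambda$. Folded polygons can then be unfolded in any thick building. For Theorem~\ref{thm:special} we choose an extreme solution of one of the linear systems, and apply the vertex argument of \cite{KLM3} to each of its coordinates with respect to $\Gamma$.

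\subsection*{The paper is organized as follows}
Section~\ref{sec:model} treats the model space. Section~\ref{sec:buildings} recalls the facts about buildings and retractions that we use. Folded polygons are studied in Section~\ref{sec:folded}, and the two theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:groups} contains the application to groups and Section~\ref{sec:open} two open questions.

\section{The model space}\label{sec:model}

Let $F$ be a subfield of $\R$ and $V$ an $F$-vector space of dimension $r$ with a positive definite inner product. Let $W$ be a finite reflection group of $V$ without nonzero fixed vectors. We regard its roots as linear forms on $V$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\omega_1,\dots,\omega_r$ the dual basis of $V$.

Let $\Lambda$ be a nonzero totally ordered $F$-vector space. The \emph{model space} and its \emph{fundamental chamber} are
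$$
\A=V\otimes_F\Lambda,\qquad C=\Big\{\sum a_j\omega_j : a_j\in\Lambda_{\ge0}\Big\}.
$$
Roots extend to maps $\A\to\Lambda$, and the inner product extends to a pairing $\A\times V\to\Lambda$. For a root $\beta$ and $c\in\Lambda$, the set $\{\beta=c\}$ is a \emph{wall} and $\{\beta\le c\}$ is a \emph{half-apartment}. A \emph{polyhedron} is a finite intersection of half-apartments.

Fix a $W$-stable subgroup $T$ of $\A$, possibly trivial, and put $W_T=W\ltimes T$. The fixed walls of reflections in $W_T$ are called \emph{special} and form a set $\Hy_T$. It contains the set $\Hy_0$ of walls through the origin.

A \emph{Weyl chamber} is a set $q+wC$ with $q\in\A$ and $w\in W$. We write $(q,w)$ for its germ at $q$. Then
\begin{equation}\label{eq:germ}
(q,w)\subset\{\beta\le c\}\iff \beta(q)<c,\ \text{ or }\ \beta(q)=c\text{ and }\beta\le0\text{ on }wC .
\end{equation}
Let $w_0$ be the longest element of $W$ and $w_0^j$ that of the stabilizer of $\omega_j$. Put $v_j=w_0^jw_0$. A root $\beta$ with $\beta(\omega_j)=0$ has the same sign on $C$ and on $v_jC$, and every other root has opposite signs. Thus $(q,v_j)$ is the germ through which one arrives at $q$ when sliding a germ of $C$ in the direction $\omega_j$.

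\begin{lemma}\label{lem:interval}
Suppose that $\A$ is the union of $m$ polyhedra. Let $q\in\A$, $a\in\Lambda_{>0}$ and $1\le j\le r$. There are $0=t_0<\dots<t_l=a$ with $l\le m$ such that, for each $i$, one of the polyhedra contains both $(q+t_{i-1}\omega_j,1)$ and $(q+t_i\omega_j,v_j)$.
\end{lemma}

\begin{proof}
Put $E_t=(q+t\omega_j,1)$. Every $E_t$ lies in one of the polyhedra. Indeed, by \eqref{eq:germ} it lies in any of them that contains $q+t\omega_j+\varepsilon\sum_h\omega_h$, provided $\varepsilon>0$ is small enough.

By \eqref{eq:germ}, the condition $E_t\subset\{\beta\le c\}$ has the form $t<t^*$ if $\beta(\omega_j)>0$, and the form $t\ge t^*$ if $\beta(\omega_j)<0$. It does not depend on $t$ if $\beta(\omega_j)=0$. So each polyhedron contains $E_t$ for the $t$ in a half-open subinterval $[t',t'')$ of $[0,a)$, and these intervals cover $[0,a)$. Let $t_i$ be the right endpoint of an interval containing $t_{i-1}$. No interval is used twice, so $l\le m$.

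Let $\{\beta\le c\}$ contain $E_t$ for all $t_{i-1}\le t<t_i$, and put $q'=q+t_i\omega_j$. If $\beta(\omega_j)>0$, then $\beta(q')\le c$ and $\beta\le0$ on $v_jC$. If $\beta(\omega_j)<0$, then $\beta(q')<c$. If $\beta(\omega_j)=0$, then \eqref{eq:germ} is the same condition for $(q',v_j)$ as for $E_t$. In each case $(q',v_j)\subset\{\beta\le c\}$.
\end{proof}

A \emph{linear statement} is built from homogeneous $F$-linear equations and inequalities in finitely many variables, using logical connectives and quantifiers. The following is a standard consequence of Fourier--Motzkin elimination; see \cite[Chapter 1]{vdD}.

\begin{lemma}\label{lem:QE}
Every linear statement is equivalent to one without quantifiers, simultaneously in all nonzero ordered $F$-vector spaces. In particular, a linear statement without free variables holds in $\Lambda$ if and only if it holds in $\R$.
\end{lemma}

\section{Buildings and retractions}\label{sec:buildings}

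Let $X$ be an affine $\Lambda$-building modeled on $(\A,W_T)$, as in \cite{Bennett} and \cite[Definition 3.1]{Hit}. It comes with an atlas of injections $f\colon\A\to X$, whose images are the apartments. Walls, Weyl chambers and germs of $X$ are the images of those of $\A$. We need only the following properties.

\begin{enumerate}
\item[(B1)] The atlas is stable under precomposition with $W_T$. For two charts $f,g$, the set $f^{-1}(g(\A))$ is a polyhedron, on which $g^{-1}f$ agrees with an element of $W_T$.
\item[(B2)] The parallel classes of Weyl chambers are the chambers of a spherical building $\partial X$ of type $W$. The germs at a point $x$ are the chambers of a spherical building $\Delta_xX$ of type $W$. Each chamber $c$ of $\partial X$ has a unique representative based at $x$. Taking its germ defines a type-preserving simplicial map $\pi_x\colon\partial X\to\Delta_xX$.
\item[(B3)] Any two germs, any two chambers of $\partial X$, and any germ together with any chamber of $\partial X$ belong to a common apartment.
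\item[(B4)] Two Weyl chambers with the same base point and opposite germs lie in a common apartment.
\item[(B5)] If $A$ is an apartment and $z\in X$, then $A$ is covered by the $|W|$ Weyl chambers based at $z$ whose classes lie in $\partial A$.
\end{enumerate}

Property (B1) is part of the axioms. For (B2)--(B4) see \cite[Section 4]{Hit} and \cite{BS}. Property (B5) is \cite[Lemma 6.3]{Hit}. Properties (B2)--(B5) do not depend on $T$, since one may enlarge the atlas by all translations.

We write $\delta$ for the Weyl distance in a spherical building, so that $\delta((q,w),(q,w'))=w^{-1}w'$. The \emph{vector distance} is defined by $\sigma(f(q),f(q+w\lambda))=\lambda$ for $\lambda\in C$. It is well defined by (B1) and (B3).

The building $X$ is \emph{thick} if each of its special walls bounds a half-apartment which is the intersection of two apartments. We assume this from now on. Every parallel class of walls in an apartment contains a special wall, so $\partial X$ is then thick.

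\begin{lemma}\label{lem:thick}
A panel of $\Delta_xX$ lies in at least three chambers if and only if its wall, in any chart containing the panel, is special.
\end{lemma}

\begin{proof}
A special wall gives three chambers by thickness. Conversely, let $E_1,E_2,E_3$ be distinct chambers on the panel. Choose charts $f,g,h$ containing $E_1\cup E_2$, $E_1\cup E_3$ and $E_2\cup E_3$ respectively, such that $g$ agrees with $f$ on $E_1$ and $h$ agrees with $f$ on $E_2$. Then $g^{-1}(E_3)=f^{-1}(E_2)$ and $h^{-1}(E_3)=f^{-1}(E_1)$. Hence the element of $W_T$ relating $g$ and $h$ is the reflection in the wall of the panel.
\end{proof}

Fix a chart $f$, and let $\mu$ be either a germ in $f(\A)$ or a chamber of $\partial f(\A)$. Each apartment containing $\mu$ has a unique chart $g$ which agrees with $f$ on $\mu$, or on some representative of $\mu$. By (B1) and (B3), the maps $g^{-1}$ combine to a map
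$$
r_\mu\colon X\to\A,
$$
the \emph{retraction centered at} $\mu$. It sends germs to germs. If $\mu$ is a germ based at $x_0$, then $x_0$ is the only preimage of $r_\mu(x_0)$.

\begin{lemma}\label{lem:cover}
Every apartment $A$ is a union of at most $|W|$ polyhedra, on each of which $r_\mu$ agrees with the inverse of a chart.
\end{lemma}

\begin{proof}
For each chamber $d$ of $\partial A$ choose an apartment $B_d$ containing $\mu$ and $d$. These apartments have a common point $z$, since they share either a germ or a representative of $\mu$. The Weyl chamber of class $d$ based at $z$ lies in $B_d$. By (B5), the polyhedra $A\cap B_d$ cover $A$.
\end{proof}

\begin{definition}
For $\lambda\in C$, a germ $E'$ is a \emph{$\lambda$-translate} of a germ $E$ if $E=g(q,1)$ and $E'=g(q+\lambda,1)$ for some chart $g$ and some $q\in\A$.
\end{definition}

The base points of such germs are at vector distance $\lambda$.

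\begin{lemma}\label{lem:concat}
If $E'$ is a $\lambda$-translate of $E$ and $E''$ is a $\lambda'$-translate of $E'$, then $E''$ is a $(\lambda+\lambda')$-translate of $E$.
\end{lemma}

\begin{proof}
Use coordinates in an apartment $A$ in which $E=(q,1)$ and $E'=(q+\lambda,1)$. Let $S$ be a Weyl chamber with germ $E'$ in an apartment exhibiting $E''$ as a translate of $E'$. By (B4), some apartment $B$ contains $S$ and $q+\lambda-C$.

Let $\{\beta\le c\}$ be a half-apartment of $A$ containing $A\cap B$. It contains $q+\lambda-C$, so $\beta$ is positive. It contains $E'$, so $\beta(q)\le\beta(q+\lambda)<c$. Hence $E\subset B$. In the chart of $B$ that agrees with the given one on $A\cap B$, we have $S=q+\lambda+C$, and therefore $E''=(q+\lambda+\lambda',1)$.
\end{proof}

\section{Folded polygons}\label{sec:folded}

We first describe, entirely within $\A$, the figures that will be the images of polygons. Fix a point $p\in\A$, the germ $\mu_0=(p,1)$, and a set $\Hy$ of walls. For each $j$ fix a reduced word for $v_j^{-1}$.

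\begin{definition}\label{def:folded}
Let $(q,w)$ be a germ of $\A$.
\begin{enumerate}
\item Let $s$ be a simple reflection and let $H$ be the wall between $(q,w)$ and $(q,ws)$. An \emph{$s$-step} leads from $(q,w)$ to $(q,ws)$. If $H\in\Hy$ and $H$ separates $(q,w)$ from $\mu_0$, the step may instead stay at $(q,w)$.
\item A \emph{$j$-move of length} $a>0$ goes from $(q,w)$ to $(q+a\,w\omega_j,\,wv_j)$ and then performs steps along the fixed word for $v_j^{-1}$. A move of length $0$ does nothing.
\item A \emph{folded side of length} $\sum a_j\omega_j\in C$ starts with any germ at a point $q$. For $j=1,\dots,r$ in turn, it performs $|W|$ $j$-moves whose lengths add up to $a_j$. It ends at the base point of the last germ.
\item An \emph{$\Hy$-folded polygon at $p$} is a sequence of folded sides, each starting where the previous one ends, which starts and ends at $p$.
\end{enumerate}
\end{definition}

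Enlarging $\Hy$ can only add folded polygons. For fixed $n$ there are finitely many ways to choose the Weyl group elements, the moves of length zero and the steps that stay. Once these are chosen, all base points are linear in $p$ and in the lengths of the moves. Consequently:
\begin{equation}\label{eq:linear}
\begin{gathered}
\text{the existence of an $\Hy_0$-folded polygon at $p$ with side lengths $\lambda_1,\dots,\lambda_n$}\\
\text{is a linear statement about $(p,\lambda_1,\dots,\lambda_n)$, the same for all $\Lambda$.}
\end{gathered}
\end{equation}

In the rest of this section $\Hy=\Hy_T$. We fix a chart $f$, put $\mu=f(\mu_0)$, and write $r=r_\mu$ for the retraction.

\begin{lemma}\label{lem:step}
Let $E$ be a germ of $X$. The images under $r$ of the germs that are $s$-adjacent to $E$ and different from $E$ are exactly the outcomes of $s$-steps from $r(E)$.
\end{lemma}

\begin{proof}
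Let $B$ be an apartment containing $\mu$ and $E$. It contains two chambers on the $s$-panel of $E$. Let $E_0$ be the one on the same side of their common wall as $\mu$, and $E_1$ the other. Every half-apartment of $B$ containing $\mu$ and the panel contains $E_0$. By (B1), every apartment containing $\mu$ and the panel therefore contains $E_0$.

Let $E'\ne E_0$ be a chamber on the panel. The map $r$ is injective on an apartment containing $\mu$ and $E'$, and this apartment contains $E_0$. So $r(E')=r(E_1)$.

If $E=E_0$, all its neighbors thus have image $r(E_1)$. If $E=E_1$, its neighbor $E_0$ has image $r(E_0)$ and all further neighbors have image $r(E)$. By Lemma~\ref{lem:thick}, further neighbors exist exactly when the wall is special.
\end{proof}

\begin{lemma}\label{lem:move}
Let $E$ be a germ of $X$ and $a\in\Lambda_{>0}$.
\begin{enumerate}
\item If $E'$ is an $a\omega_j$-translate of $E$, then $r(E')$ is reached from $r(E)$ by at most $|W|$ $j$-moves of total length $a$.
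\item If a germ $e'$ is reached from $r(E)$ by a $j$-move of length $a$, then $e'=r(E')$ for some $a\omega_j$-translate $E'$ of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in an apartment in which $E=(q,1)$ and $E'=(q+a\omega_j,1)$. Apply Lemma~\ref{lem:interval} to the covering of Lemma~\ref{lem:cover}. The germs $(q+t_{i-1}\omega_j,1)$ and $(q+t_i\omega_j,v_j)$ lie in a polyhedron on which $r$ is the inverse of a chart. So their images are related as in the first half of a $j$-move. The second germ is joined to $(q+t_i\omega_j,1)$ by a gallery whose type is the fixed word for $v_j^{-1}$. By Lemma~\ref{lem:step}, the image of this gallery completes the move.

(2) Let $B$ be an apartment containing $\mu$ and $E$, with coordinates in which $E=(q,1)$. Put
$$
x=q+a\omega_j,\qquad E^-=(x,v_j),\qquad O=(x,w_0).
$$
Then $r(E^-)$ is the germ reached after the first half of the move. By Lemma~\ref{lem:step}, the remaining steps lift to a gallery in $\Delta_xX$ from $E^-$ to a germ $E'$ with $r(E')=e'$. Its type is reduced, so $\delta(E^-,E')=v_j^{-1}$.

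The lengths of $\delta(O,E^-)=w_0v_j$ and of $v_j^{-1}$ add up to the length of $w_0$. Hence $E'$ is opposite $O$, and $E^-$ lies on a minimal gallery between them. By (B4), some apartment $B'$ contains $x-C$ and $E'$. Apartments of $\Delta_xX$ are convex, so $B'$ also contains $E^-$.

Let $\{\beta\le c\}$ be a half-apartment of $B$ containing $B\cap B'$. Since it contains $x-C$, the root $\beta$ is positive and $\beta(x)\le c$. If $\beta(\omega_j)>0$, then $\beta(q)<c$. If $\beta(\omega_j)=0$, then $\beta$ is positive on $v_jC$, and the inclusion of $E^-$ gives $\beta(q)=\beta(x)<c$. Thus $E\subset B'$. In the chart of $B'$ that agrees with our coordinates on $B\cap B'$, we have $E=(q,1)$ and $E'=(x,1)$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $X$ be a thick affine $\Lambda$-building, $f$ a chart and $p\in\A$. There is an $n$-gon in $X$ with initial vertex $f(p)$ and side lengths $\lambda_1,\dots,\lambda_n$ if and only if there is an $\Hy_T$-folded polygon at $p$ with these side lengths. In particular, the answer depends only on the model $(\A,W_T)$ and on $p$.
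\end{thm}

\begin{proof}
Let $x_0,\dots,x_n$ be such a polygon and write $\lambda_i=\sum a_j\omega_j$. Choose a chart in which $x_{i-1}=q$ and $x_i=q+\lambda_i$. The germs $(q+a_1\omega_1+\dots+a_j\omega_j,1)$, for $j=0,\dots,r$, are successive translates. By Lemma~\ref{lem:move}(1) their images give a folded side from $r(x_{i-1})$ to $r(x_i)$, after inserting moves of length zero.

Conversely, let a folded polygon be given. Put $x_0=f(p)$, and suppose that $x_{i-1}$ has been constructed over the starting point of the $i$-th side. The first germ of this side lifts to a germ at $x_{i-1}$, in any apartment containing $\mu$ and $x_{i-1}$. Lift the moves one after another by Lemma~\ref{lem:move}(2), and let $x_i$ be the base point of the last lift. Lemma~\ref{lem:concat} gives $\sigma(x_{i-1},x_i)=\lambda_i$. Finally $r(x_n)=p$, so $x_n=x_0$.
\end{proof}

\section{The main results}\label{sec:main}

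Let $\mathcal B=\partial X$. The Euclidean cone over $\mathcal B$ is a thick affine $\R$-building with trivial translation group. Let $\mathcal P_n$ be the set of side lengths of its $n$-gons. We quote the real theory in the following form.

\begin{thm}[\cite{KLM1,KLM2,BK}]\label{thm:KLM}
The set $\mathcal P_n$ depends only on $W$ and is a convex polyhedral cone. A tuple $(\lambda_i)$ of real dominant vectors belongs to it if and only if there are chambers $c_1,\dots,c_n$ of $\mathcal B$ with
\begin{equation}\label{eq:ss}
\sum_{i=1}^n\big(\lambda_i,\ \delta(c_i,c)\,\omega_j\big)\le0
\qquad\text{for all chambers $c$ of $\mathcal B$ and all $j$.}
\end{equation}
\end{thm}

Condition \eqref{eq:ss} is semistability of the weighted configuration, written in terms of Weyl distances. The independence of $\mathcal B$ and the criterion are proved in \cite{KLM2}. Convexity and explicit inequalities are in \cite{KLM1} for Weyl groups and in \cite{BK} for dihedral groups. These cases cover all irreducible factors, as there are no thick buildings of type $H_3$ or $H_4$ \cite{Tits}.

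Call $(u_1,\dots,u_n;w_1,\dots,w_n)\in W^{2n}$ a \emph{pattern} if there are chambers $D_0,\dots,D_n=D_0$ of $\mathcal B$ with $\delta(D_{i-1},D_i)=u_i$. To a pattern we attach the linear system
\begin{equation}\label{eq:pattern}
y_i,\lambda_i\in C,\qquad u_iy_i=y_{i-1}+w_i\lambda_i\quad(1\le i\le n),\qquad y_n=y_0 .
\end{equation}
A real solution defines a polygon with side lengths $\lambda_i$ in the cone over $\mathcal B$: its $i$-th vertex is the point of type $y_i$ over $D_i$. Every polygon in the cone arises in this way.

It follows that $\mathcal P_n$ is a finite union of cones defined over $F$. Being convex, it is cut out by finitely many homogeneous $F$-linear inequalities. These are the \emph{stability inequalities}. By Lemma~\ref{lem:QE}, their solution set over $\Lambda$ does not depend on the chosen system of inequalities.

\begin{prop}\label{prop:pattern}
Over any $\Lambda$ the following hold.
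\begin{enumerate}
\item If $\lambda_1,\dots,\lambda_n\in C$ satisfy the stability inequalities, then \eqref{eq:pattern} has a solution with these $\lambda_i$ for some pattern.
\item For every solution of \eqref{eq:pattern} there is an $\Hy_0$-folded polygon at $y_0$ with side lengths $\lambda_1,\dots,\lambda_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $\R$, part (1) was just observed, and part (2) is Theorem~\ref{thm:transfer} for the cone over $\mathcal B$. There are finitely many patterns. By \eqref{eq:linear}, both assertions are therefore linear statements without free variables, and Lemma~\ref{lem:QE} applies.
\end{proof}

\begin{prop}\label{prop:necessary}
The side lengths of every polygon in $X$ satisfy the stability inequalities.
\end{prop}

\begin{proof}
For the $i$-th side choose a chart in which $x_{i-1}=q$ and $x_i=q+\lambda_i$, and let $c_i$ be the class of $q+C$. We show that \eqref{eq:ss} holds in $\Lambda$. Let $c$ be a chamber of $\mathcal B$. Let $\rho=r_c$ be the retraction formed with a chart in which $c$ is the class of $C$.

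Fix $i$ and put $w=\delta(c,c_i)$. For every point $z$ we have
$$
\rho(\pi_zc_i)=(\rho(z),u),\qquad u=\delta(\pi_zc,\pi_zc_i).
$$
The map $\pi_z$ sends a minimal gallery from $c$ to $c_i$ to a gallery of the same type, possibly with repeated chambers. Hence $u\le w$ in the Bruhat order, and so $(u\omega_h,\omega_j)\ge(w\omega_h,\omega_j)$ for all $h,j$.

Travel from $x_{i-1}$ to $x_i$ along the directions $\omega_1,\dots,\omega_r$ in the chosen chart. By Lemmas~\ref{lem:interval} and~\ref{lem:cover}, this path splits into finitely many segments, such that along a segment of length $t$ in the direction $\omega_h$ the value of $\rho$ changes by $t\,u\omega_h$ with $u\le w$. Adding up gives
$$
\big(\rho(x_i)-\rho(x_{i-1}),\omega_j\big)\ \ge\ (w\lambda_i,\omega_j)=\big(\lambda_i,\delta(c_i,c)\,\omega_j\big).
$$
The left-hand sides sum to zero over $i$, which proves \eqref{eq:ss}.

For our fixed $c_1,\dots,c_n$, condition \eqref{eq:ss} consists of finitely many distinct linear inequalities. By Theorem~\ref{thm:KLM} they imply the stability inequalities for real dominant vectors. By Lemma~\ref{lem:QE} they do so over $\Lambda$.
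\end{proof}

\begin{thm}\label{thm:main}
A thick affine $\Lambda$-building contains an $n$-gon with side lengths $\lambda_1,\dots,\lambda_n$ if and only if these satisfy the stability inequalities of its spherical Weyl group.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. If the inequalities hold, Proposition~\ref{prop:pattern} gives an $\Hy_0$-folded polygon. It is $\Hy_T$-folded because $\Hy_0\subset\Hy_T$, so it lifts to $X$ by Theorem~\ref{thm:transfer}.
\end{proof}

Now let the root system be reduced and crystallographic, $F=\Q$, and $T=Q^\vee\otimes\Gamma$ for a subgroup $\Gamma\le\Lambda$. The special walls are the walls $\{\beta=c\}$ with $c\in\Gamma$. The \emph{special vertices} of $X$ are the images of $P^\vee\otimes\Gamma$ under charts.

By (B1), each special vertex has a well-defined class in $(P^\vee\otimes\Gamma)/T$, and this class changes by $\lambda_i$ along a side of length $\lambda_i$. So the side lengths of a polygon with special vertices have their sum in $T$.

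Recall that $k$ is the least common multiple of the coefficients of the highest roots. Every vertex of the usual affine Coxeter complex of $W\ltimes Q^\vee$ lies in $\frac1kP^\vee$.

\begin{thm}\label{thm:special}
Let $X$ be a thick affine $\Lambda$-building with translation group $Q^\vee\otimes\Gamma$. Suppose that $\lambda_1,\dots,\lambda_n\in C\cap(P^\vee\otimes\Gamma)$ satisfy the stability inequalities and that $\sum\lambda_i\in Q^\vee\otimes\Gamma$. Then every special vertex of $X$ is the initial vertex of an $n$-gon with side lengths $k\lambda_1,\dots,k\lambda_n$.
\end{thm}

\begin{proof}
Choose a finitely generated subgroup $\Gamma_0\le\Gamma$ such that the $\lambda_i$ lie in $P^\vee\otimes\Gamma_0$ and their sum lies in $Q^\vee\otimes\Gamma_0$. By Proposition~\ref{prop:pattern}(1), some pattern has a solution. Solving \eqref{eq:pattern} recursively, we get $y_i=g_i(y_0)$ with $g_i\in W\ltimes(P^\vee\otimes\Gamma_0)$. Since $W$ acts trivially on $P^\vee/Q^\vee$, the element $g=g_n$ lies in $W\ltimes(Q^\vee\otimes\Gamma_0)$. Let $\bar g$ be its linear part.

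The system for $y=y_0$ now consists of the equation $g(y)=y$ and finitely many inequalities $\beta(y)\ge\gamma$, with $\beta$ a root and $\gamma\in\Gamma_0$. The inequalities $\alpha_j(y)\ge0$ are among them. Choose a solution $y$ at which as many inequalities as possible are equalities, and call the corresponding roots \emph{tight}. We claim that
\begin{equation}\label{eq:rigid}
\text{no nonzero $v\in V$ is fixed by $\bar g$ and annihilated by all tight roots.}
\end{equation}
Given such a $v$, we may change its sign so that $\alpha_j(v)<0$ for some $j$. Let $t$ be the least of the elements $(\beta(y)-\gamma)/|\beta(v)|$, taken over the inequalities with $\beta(v)<0$. Then $y+tv$ is a solution with more equalities, a contradiction.

By \eqref{eq:rigid}, the point $y$ is the unique solution of a system of linear equations with integer coefficients and constants from $\Gamma_0$. Hence $y\in V\otimes\Q\Gamma_0$.

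Let $\varphi\colon\Gamma_0\to\Z$ be any homomorphism; it need not preserve the order. The point $\varphi(y)\in V$ is fixed by $\varphi(g)\in W\ltimes Q^\vee$, and the tight roots take integer values on it. By \eqref{eq:rigid}, the stabilizer of $\varphi(y)$ in $W\ltimes Q^\vee$ fixes no other point. This stabilizer is generated by reflections, so $\varphi(y)$ is a vertex of the affine Coxeter complex, and $k\varphi(y)\in P^\vee$. As $\Gamma_0$ is free abelian of finite rank, we conclude that $ky\in P^\vee\otimes\Gamma_0$.

The system \eqref{eq:pattern} is homogeneous. So Proposition~\ref{prop:pattern}(2) gives an $\Hy_0$-folded polygon at $ky$ with side lengths $k\lambda_i$. It is also $\Hy_T$-folded. Translations by $P^\vee\otimes\Gamma$ preserve $\Hy_T$, so we may translate it to any point of $P^\vee\otimes\Gamma$. Theorem~\ref{thm:transfer} completes the proof.
\end{proof}

\section{An application to groups}\label{sec:groups}

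Let $\mathbb K$ be a Henselian valued field with valuation ring $\mathcal O$ and nonzero value group $\Gamma$. Let $G$ be a split semisimple group with cocharacter lattice $X_*$, and put $K=G(\mathcal O)$.

By \cite{HIL}, the group $G(\mathbb K)$ acts on an affine $\Lambda$-building $X$, for an ordered vector space $\Lambda$ containing $\Gamma$. We use the following features of this construction, which are the same as for Bruhat--Tits buildings.
\begin{itemize}
\item With the atlas given by the simply connected cover of $G$, the translation group is $Q^\vee\otimes\Gamma$. The root groups show that $X$ is thick.
\item The action preserves $\sigma$. The stabilizer of the origin $o$ is $K$, and it is transitive on the Weyl chambers based at $o$.
\item The split torus acts on the standard apartment through the translations in $X_*\otimes\Gamma$.
\end{itemize}
For $\lambda\in X_*\otimes\Gamma$ choose an element $t_\lambda$ of the torus that translates by $\lambda$.

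\begin{cor}\label{cor:groups}
Let $\lambda_1,\dots,\lambda_n\in X_*\otimes\Gamma$ be dominant, and consider the condition
\begin{equation}\label{eq:cosets}
1\in Kt_{\lambda_1}Kt_{\lambda_2}K\cdots Kt_{\lambda_n}K .
\end{equation}
\begin{enumerate}
\item Condition \eqref{eq:cosets} depends on $\mathbb K$ only through the ordered group $\Gamma$.
\item It implies the stability inequalities and $\sum\lambda_i\in Q^\vee\otimes\Gamma$.
\item The conditions in \textup{(2)} imply \eqref{eq:cosets} for $k\lambda_1,\dots,k\lambda_n$.
\item If $k\Gamma=\Gamma$, the conditions in \textup{(2)} are equivalent to \eqref{eq:cosets}.
\end{enumerate}
\end{cor}

\begin{proof}
The points at vector distance $\lambda$ from $o$ form the orbit $Kt_\lambda o$. Therefore \eqref{eq:cosets} holds if and only if there is a polygon with initial vertex $o$ and side lengths $\lambda_i$. Parts (2) and (3) now follow from Proposition~\ref{prop:necessary}, the remark on classes of special vertices, and Theorem~\ref{thm:special}. For (4), apply (3) to the tuple $(\lambda_i/k)$.

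For (1), use Theorem~\ref{thm:transfer}. Fix the discrete choices in a folded polygon at $0$, together with the levels $c\in\Gamma$ of the walls at which steps stay. What remains is a linear system with constants in $\Gamma$. By Lemma~\ref{lem:QE}, its solvability does not depend on the ambient space $\Lambda$.
\end{proof}

The constant $k$ is $1$ in type $A$ and $2$ in the other classical types. It equals $6$ for $G_2$ and $E_6$, $12$ for $F_4$ and $E_7$, and $60$ for $E_8$. Thus the criterion is exact in type $A$ for every $\Gamma$, in all classical types if $\Gamma$ is $2$-divisible, and in every type if $\Gamma$ is divisible by $2$, $3$ and $5$.

\section{Loose ends}\label{sec:open}

In a Euclidean building, every semistable configuration at infinity comes from a closed polygon whose sides point towards the given chambers \cite{KLM2,Balser}. The proof of Proposition~\ref{prop:necessary} shows that semistability is necessary over $\Lambda$ as well. Our construction, however, controls only the side lengths. We do not know whether the chambers $c_1,\dots,c_n$ can be prescribed in every $\Lambda$-building.

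We also make no claim that $k$ is the best constant in Theorem~\ref{thm:special}, and for $\Gamma=\Z$ we do not improve on \cite{KLM3}. For the related problem of tensor products, Kapovich and Millson conjecture that no dilation is needed in simply laced types; a proof for the even spin groups is given in the preprint \cite{Spin}. It is natural to ask whether Theorem~\ref{thm:special} holds with $k$ replaced by $1$ for all simply laced root systems and all $\Gamma$.

\end{document}
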